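\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\id}{id}
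\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator*{\colim}{colim}

\title[Nil-terms of free actions]{Nil-terms of free actions and the
Farrell--Jones Conjecture for groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the assembly map in the algebraic $K$-theory of equivariant sheaves
on a compact space. The transformation groupoid of a free $\IZ$-action is
amenable and has trivial isotropy, so the Farrell--Jones Conjecture, read for
groupoids, predicts that this map is bijective. We show that the prediction
fails, even rationally, for every singular finitely generated commutative
$\IQ$-algebra. It holds for all regular rings, and it holds for all rings if
the space is finite-dimensional. The new Nil classes are detected modulo large
primes $p$ by a $C_p$-equivariant refinement of the Frobenius operator.
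\end{abstract}

\maketitle

\section{Introduction}

All main results are formulated in this section. Rings are associative and
unital, groups are discrete, and $K$-theory is non-connective.

\subsection{The assembly map of a transformation groupoid}

Let a group $G$ act on a compact Hausdorff space $Z$ and let $R$ be a ring.
Denote by $\Shv(Z;R)$ the $\infty$-category of sheaves on $Z$ with values in the
derived category $D(R)$. Its homotopy orbits $\Shv(Z;R)_{hG}$ form the category
of equivariant sheaves. Using Efimov's continuous $K$-theory~\cite{Efimov}, we
put $K(Z\rtimes G;R)=K(\Shv(Z;R)_{hG})$ and obtain the \emph{assembly map}
\begin{equation}\label{eq:assembly}
 \pi_n\bigl(K(\Shv(Z;R))_{hG}\bigr)\to K_n(Z\rtimes G;R).
\end{equation}
Its source is of a homological nature, since $K(\Shv(Z;R))$ is the cohomology
of $Z$ with coefficients in $K(R)$ by~\cite[Theorem~0.2]{Efimov}. Its target is
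$K_n(R[G])$ if $Z$ is a point. For totally disconnected $Z$ it is the $K$-theory
of the Steinberg algebra of $Z\rtimes G$, the groupoid version of a Hecke
algebra, see for instance~\cite{Cortinas-Li}. For $G=\IZ$ the
map~\eqref{eq:assembly} is split injective. We call its cokernel $N_n(Z;R)$ the
\emph{Nil-term} of the action.

The Farrell--Jones Conjecture~\cite{Farrell-Jones} attributes all Nil-phenomena
in the $K$-theory of a group to its infinite virtually cyclic subgroups. The
subgroups of $Z\rtimes G$ are the subgroups of the isotropy groups. This leads
to the following statement.

\begin{definition}\label{def:FJ}
Let a torsionfree group $G$ act freely on $Z$. We say that the \emph{groupoid
$Z\rtimes G$ satisfies the Farrell--Jones Conjecture with coefficients in $R$}
if~\eqref{eq:assembly} is bijective for all $n\in\IZ$.
\end{definition}

We know no printed source for this formulation when $Z$ is an arbitrary compact
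space. It is the algebraic counterpart of the Baum--Connes Conjecture for
groupoids, which is false in general~\cite{HLS} but true for all amenable
groupoids~\cite{Tu}. For finite groups the $K$-theory of equivariant sheaves is
indeed governed by the isotropy groups~\cite{AMN}.

\subsection{On the assembly map for singular coefficient rings}

Our main result says that the conjecture already fails for $G=\IZ$, and it
determines the affine $\IQ$-algebras for which this happens.

\begin{theorem}\label{the:main}
For a finitely generated commutative $\IQ$-algebra $R$ the following are
equivalent:
\begin{enumerate}
\item\label{main:reg} $R$ is regular;
\item\label{main:all} The map~\eqref{eq:assembly} is bijective for all $n$ and
all actions of $\IZ$ on compact Hausdorff spaces;
\item\label{main:free} The map~\eqref{eq:assembly} is rationally surjective for
all $n$ and all free actions of $\IZ$ on compact metrizable spaces.
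\end{enumerate}
\end{theorem}

The actions which we need are explicit.

\begin{notation}\label{not:Z}
Let $S^3\subseteq\IC^2$ be the unit sphere. For $m,e\ge1$ put
\[
 X_m=\bigl\{x\in(S^3)^{\IZ}\bigm| |x_n-x_{n+m}|\ge1\text{ for all }n\bigr\},
 \qquad Z(e)=\prod_{m\ge1}X_m^{*e},
\]
where $X_m^{*e}$ is the $e$-fold join. The group $\IZ$ acts by the shift.
\end{notation}

The $m$-th power of the shift has no fixed point on $X_m^{*e}$. So $\IZ$ acts
freely on the compact metrizable space $Z(e)$. We will show that
$N_{e+1}(Z(e);R)\otimes\IQ\neq0$ whenever $R$ has a singular closed point of
embedding dimension $e$. For the dual numbers $F[\eps]=F[x]/(x^2)$ there is a
counterexample in degree one.

\begin{theorem}\label{the:dual}
Let $F$ be a field of characteristic zero. Pulling back the class of the unit
$1-\eps f\in F[\eps][t^{\pm1}]$ along the projection of $Z(1)$ to a point defines
an injective homomorphism
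\[
 tF[t]\to N_1(Z(1);F[\eps]),\qquad f\mapsto[1-\eps f].
\]
\end{theorem}

In particular $1-\eps t$ has infinite order in $N_1(Z(1);\IZ[\eps])$.

\subsection{On the assembly map for regular rings and for finite-dimensional
spaces}

A counterexample needs both a singular ring and an infinite-dimensional space.
We call a ring \emph{regular} if it is noetherian and every finitely generated
module has finite projective dimension.

\begin{theorem}\label{the:regular}
If $R$ is regular, then $N_n(Z;R)=0$ for all $n\in\IZ$ and every action of $\IZ$
on a compact Hausdorff space $Z$.
\end{theorem}

A homeomorphism $T$ of a compact metrizable space $Z$ has the \emph{marker
property} if for every $r\ge1$ there is an open set $V$ which meets every orbit
and satisfies $V\cap T^wV=\emptyset$ for $1\le w\le r$. Free actions on
finite-dimensional spaces have this property by
Gutman~\cite[Theorem~6.1]{Gutman}, and so do infinite minimal systems.

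\begin{theorem}\label{the:marker}
If $(Z,T)$ has the marker property, then $N_n(Z;R)=0$ for all $n\in\IZ$ and all
rings $R$.
\end{theorem}

So the classes of Theorem~\ref{the:dual} vanish on every minimal and on every
finite-dimensional closed invariant subset of $Z(1)$.

\begin{corollary}\label{cor:groups}
Let $G$ be a torsionfree group which satisfies the $K$-theoretic Farrell--Jones
Conjecture with coefficients in stable $\infty$-categories, e.g., a torsionfree
hyperbolic or \textup{CAT(0)}-group~\cite{BKW}. Let $G$ act on a compact
metrizable space $Z$. Then~\eqref{eq:assembly} is bijective for all $n\in\IZ$ in
each of the following cases:
\begin{enumerate}
\item $R$ is regular;
\item The action is free and $Z$ is finite-dimensional.
\end{enumerate}
\end{corollary}

\subsection{On the Frobenius operators}

Our starting point is~\cite[Section~4]{Lueck}. There L\"uck identifies the
restriction from $\IZ$ to $p\IZ$ on Nil-terms with the Frobenius operator $F_p$,
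and deduces that it annihilates a given Nil class for large $p$. This suggests
that a Nil class should die on a space without short orbits. However, $F_p$
lifts to the homotopy fixed points of $C_p=\IZ/p$. We show that this lift does
not annihilate $1-\eps t$ for any odd prime $p$, and that the resulting class is
visible on a skeleton of $EC_p$ of dimension about $p$. The space $Z(1)$ is an
inverse limit of systems which receive such a skeleton for all large $p$.

The product in Notation~\ref{not:Z} is modeled on the construction by
Tsukamoto--Tsutaya--Yoshinaga~\cite{TTY} of a free action without the marker
property. They prove that the $C_p$-index of the $p$-periodic points of a
fixed-point free system grows at most linearly in $p$, and
Shi--Tsukamoto~\cite{Shi-Tsukamoto} show that it can tend to infinity. We need
linear growth, which we obtain from the Bruhat decomposition of a loop group.
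The passage to large primes and the $p$-th tensor powers in
Section~\ref{sec:chern} follow the idea of Kaledin's non-commutative Cartier
map~\cite{Kaledin}. Detecting a singularity by a top exterior form is taken from
the work on Vorst's Conjecture~\cite{CHW}.

\begin{remark}[What remains open]
Our results neither contradict nor prove the Farrell--Jones Conjecture for
discrete groups, or its version for Hecke algebras
in~\cite[Section~11]{Lueck}. The counterexamples use infinitely many primes. We
do not know whether $N_n(Z;R)$ can be non-zero for a free action and an
$\mathbb{F}_p$-algebra $R$.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Basics about dualizable categories and Nil-terms}\label{sec:basics}

Categories are $\infty$-categories and complexes are graded homologically.

\subsection{Continuous $K$-theory}

A functor $j$ between presentable stable categories is \emph{strongly
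continuous} if it has a colimit preserving right adjoint $j^R$. These are the
morphisms between dualizable categories. A sequence
$\calc'\xrightarrow{j}\calc\to\calc''$ of such morphisms is \emph{exact} if $j$
is fully faithful and $\calc''=\calc/\calc'$. We then identify $\calc''$ with the
kernel of $j^R$. We use the following facts, see~\cite{Efimov}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The functor $K$ on dualizable categories sends exact sequences to
fiber sequences and preserves filtered colimits. On a compactly generated
category it is the $K$-theory of the compact objects. Colimits of dualizable
categories are computed as limits along the right adjoints.
\item\label{K2} Every dualizable category is functorially the first term of an
exact sequence whose other two terms are compactly generated.
\item\label{K3} For $Z$ compact Hausdorff and $\cald$ dualizable,
$\Shv(Z;\cald)=\Shv(Z)\otimes\cald$ is dualizable, and pullback functors are
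strongly continuous. Cofiltered limits in $Z$ become colimits,
compare~\cite[Theorem~6.3.3.1]{HTT}.
\item\label{K4} For finite $CW$-complexes $S$ there is a natural equivalence
$K(\Shv(S;\cald))\simeq K(\cald)^S$.
\end{enumerate}

\subsection{Modules over monads}

Let $E$ be a colimit preserving monad on a dualizable category $\calc$. The free
module functor $\calc\to\Mod_E(\calc)$ is strongly continuous and its image
generates. Hence $\Mod_E(\calc)$ is dualizable.

\begin{lemma}\label{lem:monads}
The free module functors map an exact sequence
$\calc'\xrightarrow{j}\calc\to\calc''$ to an exact sequence, natural in $E$,
\[
 \Mod_{j^REj}(\calc')\to\Mod_E(\calc)\to Q_E.
\]
Here $Q_E$ consists of the modules whose underlying object lies in $\calc''$, and
$\calc''\to Q_E$ is left adjoint to the forgetful functor. If $E$ preserves
$\calc'$, then $Q_E=\Mod_{E''}(\calc'')$ for the induced monad $E''$.
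\end{lemma}

\begin{proof}
Let $\phi\colon\calc'\to\Mod_E(\calc)$ be the composite of $j$ with the free module
functor, and let $\cale$ be the localizing subcategory generated by its image.
The functor $\phi^R$ preserves colimits and is conservative on $\cale$. By the
Barr--Beck Theorem, $\cale$ is the category of modules over $\phi^R\phi=j^REj$.
The right adjoint of the inclusion of $\cale$ preserves colimits, because its
composite with $\phi^R|_{\cale}$ does. The quotient by $\cale$ is the kernel of
$\phi^R$, which is $Q_E$. If $E$ preserves $\calc'$, then the localization
$\calc\to\calc''$ induces a localization $\Mod_E(\calc)\to\Mod_{E''}(\calc'')$,
whose local objects are those of $Q_E$.
\end{proof}

For an action of a group $G$ on $\calc$, the category $\calc_{hG}$ is the
category of modules over $\bigoplus_{g\in G}g$. So $(-)_{hG}$ preserves exact
sequences.

\subsection{Nil-categories}

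\begin{notation}
For a colimit preserving functor $M\colon\calc\to\calc$, let $\Nil(\calc,M)$ be
the category of modules over the trivial square-zero extension
$\id\oplus M[-1]$. Let $\overline K(\calc,M)$ be the cofiber of
$K(\calc)\to K(\Nil(\calc,M))$.
\end{notation}

Suppose that $\calc$ is compactly generated. In the category of pairs
$(x,\,x\to Mx)$ with $x$ compact we have
\begin{equation}\label{eq:hom}
 \hom\bigl((x,0),(y,0)\bigr)=\hom(x,y)\oplus\hom(x,My)[-1].
\end{equation}
The compact objects of $\Nil(\calc,M)$ form the thick subcategory generated by
the pairs $(x,0)$, since $\id\oplus M[-1]$ is the pullback of
$\id\to\id\oplus M\leftarrow\id$. So we recover the usual Nil-category.

Lemma~\ref{lem:monads} has the following consequence.

\begin{lemma}\label{lem:Nil_exact}
Let $\calc'\to\calc\to\calc''$ be exact and suppose that $M$ preserves $\calc'$.
Then the induced functors $M'$ and $M''$ yield a fiber sequence
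\[
 \overline K(\calc',M')\to\overline K(\calc,M)\to\overline K(\calc'',M'').
\]
In particular, the first map is an equivalence if $M$ takes values in $\calc'$.
\end{lemma}

\begin{theorem}[Twisted Bass--Heller--Swan decomposition]\label{the:BHS}
For a dualizable category $\calc$ with an automorphism $\sigma$ there is a natural
equivalence
\[
 K(\calc_{h\IZ})\simeq K(\calc)_{h\IZ}\oplus\Sigma\overline K(\calc,\sigma)
 \oplus\Sigma\overline K(\calc,\sigma^{-1}),
\]
under which the assembly map is the inclusion of the first summand.
\end{theorem}

\begin{proof}
For compactly generated $\calc$ this is due to
Kirstein--Kremer~\cite[Theorem~A]{Kirstein-Kremer}. All terms send equivariant
exact sequences to fiber sequences, so the general case follows from~\ref{K2}.
\end{proof}

\section{Frobenius operators and homotopy fixed points}\label{sec:Frobenius}

Fix an odd prime $p$.

\subsection{The equivariant Frobenius operator}

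Let $Y$ be an object with $C_p$-action in a cocomplete semiadditive category.
The diagonal induces the transfer
\[
 Y_{hC_p}\to\Bigl(\bigoplus_{C_p}Y\Bigr)_{hC_p}\simeq Y,
\]
which is equivariant for the trivial action on the source. For spectra or chain
complexes its adjoint $Y_{hC_p}\to Y^{hC_p}$ is the norm map. Apply this
construction to a dualizable category $\cale$ with $C_p$-action. For a functor $H$
preserving finite sums, such as $K$-theory or Hochschild homology, we get a map
\begin{equation}\label{eq:Frobenius}
 \widetilde F_p\colon H(\cale_{hC_p})\to H(\cale)^{hC_p},
\end{equation}
natural in $H$ and $\cale$. By construction its composite with
$H(\cale)_{hC_p}\to H(\cale_{hC_p})$ is the norm map.

Put $s=t^p$. For a ring $A$ the category $D(A[s^{\pm1}])=D(A)_{h(p\IZ)}$ carries a
residual $C_p$-action with homotopy orbits $D(A[t^{\pm1}])$. In this case
$\widetilde F_p$ refines the restriction to $p\IZ$, and hence the operator $F_p$
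on Nil-terms.

\begin{notation}
Let $S_d$ be the join of $d+1$ copies of $C_p$. It is a finite free $C_p$-complex
which is $d$-dimensional and $(d-1)$-connected. We let $\IZ$ act on it through
$C_p$.
\end{notation}

Since $p\IZ$ acts trivially on $S_d$, we have
$\Shv(S_d;A)_{h(p\IZ)}=\Shv(S_d)\otimes D(A[s^{\pm1}])$ with the diagonal
$C_p$-action. So~\ref{K4} gives a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
 K(A[t^{\pm1}])&\xrightarrow{\ \widetilde F_p\ }&K(A[s^{\pm1}])^{hC_p}\\[1mm]
 \big\downarrow&&\big\downarrow\\[1mm]
 K(S_d\rtimes\IZ;A)&\xrightarrow{\ \widetilde F_p\ }&
 \bigl(K(A[s^{\pm1}])^{S_d}\bigr)^{hC_p}
\end{array}
\end{equation}
whose vertical maps come from the projection of $S_d$ to a point.

\subsection{Negative cyclic homology of Laurent polynomials}

Let $k$ be a field of characteristic $p$. Hochschild homology $HH$ and negative
cyclic homology $HC^-=HH^{hS^1}$ are taken over $k$. The latter is computed by
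the differential $b+vB$, where $v$ has degree $-2$. The mixed complex
$HH(k[t^{\pm1}])$ is equivalent to the de Rham complex
$d_{\mathrm{dR}}\colon\Omega^0\to\Omega^1$. Hence $HC^-_i(k[t^{\pm1}])$ vanishes
for $i\ge2$, is $\Omega^1$ for $i=1$, and for $q\ge0$ we have
\begin{equation}\label{eq:HC}
 HC^-_{-2q}(k[t^{\pm1}])=v^q\ker(d_{\mathrm{dR}}),\qquad
 HC^-_{-2q-1}(k[t^{\pm1}])=v^{q+1}\cok(d_{\mathrm{dR}}).
\end{equation}
These groups are graded by the \emph{$t$-weight}, where $t^n$ and $t^{n-1}dt$ have
weight $n$.

\begin{lemma}\label{lem:injective}
For $-d<i\le0$ the following composite is injective:
\[
 HC^-_i(k[t^{\pm1}])\xrightarrow{\widetilde F_p}
 \pi_i\bigl(HC^-(k[s^{\pm1}])^{hC_p}\bigr)\to
 \pi_i\bigl((HC^-(k[s^{\pm1}])^{S_d})^{hC_p}\bigr).
\]
\end{lemma}

\begin{proof}
Write $HH(k[t^{\pm1}])=H'\oplus H''$, where $H'$ collects the weights divisible
by $p$. By~\eqref{eq:HC} only $H'$ contributes to $HC^-_i$ for $i\le0$.

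The Hochschild complex of a group algebra is naturally the chain complex of the
free loop space of the classifying space. The principal $C_p$-bundle
$B(p\IZ)\to B\IZ$ induces a principal $C_p$-bundle from the free loop space of
$B(p\IZ)$ onto the space of those loops in $B\IZ$ whose degree is divisible by
$p$. So the canonical map $HH(k[s^{\pm1}])_{hC_p}\to HH(k[t^{\pm1}])$ is an
$S^1$-equivariant equivalence onto $H'$. Under it $\widetilde F_p|_{H'}$ becomes
the norm map of $HH(k[s^{\pm1}])$.

Evaluation at the base point identifies each component of the free loop space of
$B(p\IZ)$ with a circle on which $C_p$ acts by a free rotation. Thus
$HH(k[s^{\pm1}])$ is a two-term complex of free $k[C_p]$-modules, and its norm map
is an equivalence. Passing to $S^1$-homotopy fixed points, we see that the first
map in the lemma is injective.

We can obtain $EC_p$ from $S_d$ by attaching free cells of dimension at least
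$d+1$. The homotopy of $HC^-(k[s^{\pm1}])$ lies in degrees at most $1$. So the
fiber of the second map has homotopy in degrees at most $-d$, and this map is
injective for $i>-d$.
\end{proof}

\subsection{A criterion for survival}

Let $A$ be a $k$-algebra and $\lambda\colon HH(A)\to k[m]$ a map of mixed
complexes. For every compactly generated $k$-linear category $\cala$, the
Goodwillie--Jones Chern character and the K\"unneth equivalence yield a natural
map
\[
 \ch_\lambda\colon K(A\otimes_k\cala)\xrightarrow{\ch}
 \bigl(HH(A)\otimes_kHH(\cala)\bigr)^{hS^1}
 \xrightarrow{\lambda\otimes\id}HC^-(\cala)[m].
\]

\begin{lemma}\label{lem:criterion}
Consider $\xi\in K_n(A[t^{\pm1}])$ with $-d<n-m\le0$. If $\ch_\lambda(\xi)\ne0$,
then the image of $\xi$ in $K_n(S_d\rtimes\IZ;A)$ is non-zero.
\end{lemma}

\begin{proof}
Follow $\xi$ along the upper and the right arrow of~\eqref{eq:square} and apply
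$\ch_\lambda$. By naturality the result is the image of $\ch_\lambda(\xi)$ under the
injective map of Lemma~\ref{lem:injective}.
\end{proof}

\section{Chern characters of symbols in prime characteristic}\label{sec:chern}

\begin{notation}\label{not:symbol}
For a commutative ring $\Lambda$ and $e\ge1$ put
\[
 A_\Lambda=\Lambda[\eps_1,\dots,\eps_e]/(\eps_1,\dots,\eps_e)^2,
\]
and consider the product of units
\[
 \xi_e=\{1-\eps_1t,\,1-\eps_2,\,\dots,\,1-\eps_e,\,t\}
 \in K_{e+1}(A_\Lambda[t^{\pm1}]).
\]
\end{notation}

Let $k$ be a field of characteristic $p=2h+1$. Write $A_k=k\oplus V$, where $V$
has the basis $\eps_1,\dots,\eps_e$. The normalized Hochschild complex of $A_k$ is
$A_k\otimes V^{\otimes q}$ in degree $q$. Put $m=ep$ and
$W=(\eps_1\otimes\dots\otimes\eps_e)^{\otimes p}$. Let $\lambda$ assign to a chain of
degree $m$ the coefficient of $1\otimes W$.

\begin{lemma}
The functional $\lambda$ is a map of mixed complexes $HH(A_k)\to k[m]$.
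\end{lemma}

\begin{proof}
As $V^2=0$, the boundaries in degree $m$ lie in $V\otimes V^{\otimes m}$. Hence
$\lambda b=0$. The operator $B$ kills $1\otimes V^{\otimes(m-1)}$. It sends a word
$W'\in V\otimes V^{\otimes(m-1)}$ in the $\eps_i$ to
$\sum_{i=0}^{m-1}(-1)^{(m-1)i}\,1\otimes\rho^iW'$, where $\rho$ is the cyclic
rotation. If $W$ occurs among the $\rho^iW'$, it occurs exactly $p$ times, at
indices which differ by multiples of $e$. The signs agree, because $(ep-1)e$ is
even. Hence $\lambda B=0$.
\end{proof}

\begin{lemma}\label{lem:computation}\
\begin{enumerate}
\item\label{comp:symbol} We have
$\ch_\lambda(\xi_e)=\pm(h!)^e\,v^{eh}\,t^{p-1}dt$;
\item\label{comp:unit} For $e=1$ and $0\ne f\in tk[t]$ we have
$\ch_\lambda([1-\eps_1f])=\pm h!\,v^h\,f^p$.
\end{enumerate}
Both classes are non-zero and involve only positive $t$-weights.
\end{lemma}

\begin{proof}
In the normalized complex the Chern character of a unit $u$ is, up to sign,
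\begin{equation}\label{eq:ch_unit}
 \ch(u)=\sum_{i\ge0}(-1)^i\,i!\;v^i\,(u^{-1}\otimes u)^{\otimes(i+1)},
\end{equation}
see~\cite[Section~8.4]{Loday}. Let $u=1-\nu$ with $\nu=\eps_lg$ and
$g\in k[t^{\pm1}]$. Then $u^{-1}=1+\nu$, so the $i$-th tensor
in~\eqref{eq:ch_unit} is $\pm(1+\nu)\otimes\nu^{\otimes(2i+1)}$. Its two summands
have degrees $2i+1$ and $2i+2$ in $\eps_l$. Therefore the component of
$\ch(1-\nu)$ of degree $p$ in $\eps_l$ is
\[
 \pm h!\,v^h\beta(\nu),\qquad\text{where }
 \beta(\nu)=[1\otimes\nu^{\otimes p}]\in HC^-_p(A_k[t^{\pm1}]).
\]
Here $1\otimes\nu^{\otimes p}$ is killed by $B$, and by $b$ as $p$ is odd. In
$HH_*(A_k[t^{\pm1}])=HH_*(A_k)\otimes\Omega^*$ we have
\begin{equation}\label{eq:beta}
 \beta(\eps_lg)\equiv\beta(\eps_l)\otimes g^p
 \quad\text{modulo }HH_*(A_k)\otimes\Omega^1.
\end{equation}
Indeed, reduction modulo $HH_*(A_k)\otimes\Omega^1$ is the passage to Hochschild
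homology over the ground ring $k[t^{\pm1}]$.

Let $e=1$. Then $\ch_\lambda([1-\eps_1f])$ is $\pm h!\,v^h$ times a class in
$HC_0^-(k[t^{\pm1}])\subseteq\Omega^0$. This class is $f^p$ by~\eqref{eq:beta},
which proves~\ref{comp:unit}.

For~\ref{comp:symbol} we use that $\ch$ is multiplicative~\cite{BGT}. The
functional $\lambda$ sees only the multidegree $(p,\dots,p)$ in
$\eps_1,\dots,\eps_e$. Each $\eps_l$ occurs in exactly one entry of $\xi_e$. So
the component of $\ch(\xi_e)$ in this multidegree is
\[
 \pm(h!)^e\,v^{eh}\,\gamma,\qquad
 \gamma=\beta(\eps_1t)\,\beta(\eps_2)\cdots\beta(\eps_e)\,\ch(t).
\]
The class $(\lambda\otimes\id)(\gamma)$ lies in $HC_1^-(k[t^{\pm1}])=\Omega^1$ and
can thus be computed in Hochschild homology. There $\ch(t)$ is $\pm t^{-1}dt$,
and~\eqref{eq:beta} gives
\[
 \gamma=\pm\,\beta(\eps_1)\cdots\beta(\eps_e)\otimes t^{p-1}dt.
\]
The shuffle product of the chains $1\otimes\eps_l^{\otimes p}$ contains
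$1\otimes W$ exactly once. This proves~\ref{comp:symbol}.

The last claim follows from~\eqref{eq:HC}, since $h<p$ and $t^{p-1}dt$ is not
exact.
\end{proof}

\section{Periodic points and polynomial loops}\label{sec:loops}

Let $L_j$ be the space of continuous loops $f\colon S^1\to U(2)$ whose
determinant has degree $j\ge1$. Let $L_j^+\subseteq L_j$ consist of the loops
whose entries are polynomials in $z\in S^1$.

\begin{lemma}\label{lem:Bruhat}
The inclusion $L_j^+\to L_j$ is $(2j+1)$-connected.
\end{lemma}

\begin{proof}
This is a standard consequence of the Bruhat decomposition,
see~\cite[Sections~8.3, 8.4, and~8.6]{Pressley-Segal} and~\cite{Mitchell}. We
recall the argument. After splitting off the factor $f(1)\in U(2)$, we may
consider based loops. The based Laurent polynomial loops form a $CW$-complex
which is weakly equivalent to $\Omega U(2)$. The cells of its component of degree
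$j$ are indexed by the pairs $(a_1,a_2)\in\IZ^2$ with $a_1+a_2=j$, and have complex
dimension $|a_1-a_2|$ or $|a_1-a_2|-1$. The polynomial loops form the subcomplex
given by $a_1,a_2\ge0$. Every other cell has $|a_1-a_2|\ge j+2$ and hence real
dimension at least $2j+2$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $p\ge11$ be a prime, $1\le l<p$, and $d=e(p+3)-1$. Then there is a
$\IZ$-equivariant continuous map
\[
 S_d\to Z_l(e):=\prod_{m=1}^lX_m^{*e}.
\]
\end{lemma}

\begin{proof}
We first construct an equivariant map $S_{p+2}\to X_1$. Let $j$ be the odd one of
the numbers $(p+1)/2$ and $(p+3)/2$. Then
\[
 2j+1\ge p+2\qquad\text{and}\qquad j\le2p/3.
\]
Put $\zeta=\exp(2\pi i/p)$ and $a=(j-p)/2\in\IZ$. Define a $C_p$-action on the
pair $(L_j,L_j^+)$ by
\[
 (\tau f)(z)=\zeta^{-a}f(\zeta z).
\]
The loop $z\mapsto z^a\operatorname{diag}(z^p,1)$ lies in $L_j$ and is fixed by
$\tau$. So there is a constant equivariant map $S_{p+2}\to L_j$. Since $S_{p+2}$ is
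a free $C_p$-complex of dimension at most $2j+1$, Lemma~\ref{lem:Bruhat} allows us
to deform it equivariantly, cell by cell, to a map $S_{p+2}\to L_j^+$.

Fix a unit vector $u\in\IC^2$. Send $f\in L_j^+$ to the sequence
$x_n=(\tau^nf)(1)\,u$ in $S^3$. This map is continuous and carries $\tau$ to the
shift. We claim that it takes values in $X_1$.

The polynomial $\det f$ has modulus one on $S^1$, so it equals $cz^j$ for a
constant $c$. From $f^*=f^{-1}=c^{-1}z^{-j}\operatorname{adj}(f)$ we conclude
that $f$ has degree at most $j$. Hence all frequencies of the curve
\[
 y(\theta)=\exp(-ij\theta/2)\,f(\exp(i\theta))\,u\in S^3
\]
lie in $[-j/2,j/2]$. Bernstein's inequality, applied to the inner products of $y$
with unit vectors, gives $|y'|\le j/2$. So $y(2\pi n/p)$ and $y(2\pi(n+1)/p)$ have
spherical distance at most $\pi j/p\le2\pi/3$. Because of
$\zeta^{-a}=-\exp(-\pi ij/p)$ we have $x_n=(-1)^ny(2\pi n/p)$. Therefore $x_n$ and
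$x_{n+1}$ have spherical distance at least $\pi/3$. This means
$|x_n-x_{n+1}|\ge1$, as claimed.

For $m<p$ choose $m'$ with $mm'\equiv1$ modulo $p$. As in~\cite{TTY}, the map
$(x_n)\mapsto(x_{m'n})$ sends the $p$-periodic points of $X_1$ to those of $X_m$,
equivariantly up to an automorphism of $C_p$. Twisting by an automorphism does not
change the isomorphism type of the $C_p$-space $S_{p+2}$. So we get equivariant maps
$S_{p+2}\to X_m$. Their $e$-fold joins $S_d=S_{p+2}^{*e}\to X_m^{*e}$ are the
components of the desired map.
\end{proof}

\section{On Nil-terms for singular rings}\label{sec:singular}

We write $\pr^*$ for pullback along the projection to a point.

\subsection{Square-zero algebras}

\begin{theorem}\label{the:square-zero}
Let $F$ be a field of characteristic zero. Let $\xi\in K_n(A_F[t^{\pm1}])$ be one
of the following classes:
\begin{enumerate}
\item $\xi=\xi_e$, where $n=e+1$;
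\item\label{sz:unit} $\xi=[1-\eps_1f]$ for some $0\neq f\in tF[t]$, where $e=n=1$.
\end{enumerate}
Then $\pr^*(\xi)$ has infinite order in $N_n(Z(e);A_F)$.
\end{theorem}

\begin{proof}
Suppose that $\pr^*(c\,\xi)$ lies in the image of the assembly map $\alpha$ for an
integer $c\ge1$. By Theorem~\ref{the:BHS} the map $\alpha$ has a natural
retraction $\rho$. Hence
\[
 \pr^*(c\,\xi)=\alpha\rho\pr^*(c\,\xi)=\pr^*\alpha\rho(c\,\xi).
\]
The image of the assembly map for a point consists of the classes
$y_0+y_1\cdot\{t\}$ with $y_0\in K_n(A_F)$ and $y_1\in K_{n-1}(A_F)$. So for
suitable $y_0$ and $y_1$ the class
\[
 \xi'=c\,\xi-y_0-y_1\cdot\{t\}
\]
maps to zero in $K_n(Z(e)\rtimes\IZ;A_F)$.

By~\ref{K1} and~\ref{K3} this group is the filtered colimit of the groups
$K_n(Z_l(e)\rtimes\IZ;A_\Lambda)$, where $l\ge1$ and $\Lambda$ runs through the
finitely generated subrings of $F$. So we can choose $l$ and $\Lambda$ such that
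$\xi$, $y_0$, and $y_1$ are defined over $\Lambda$ and $\xi'$ maps to zero in
$K_n(Z_l(e)\rtimes\IZ;A_\Lambda)$. In case~\ref{sz:unit} we also arrange that the
leading coefficient of $f$ is a unit of $\Lambda$.

A finitely generated domain of characteristic zero has residue fields of almost all
prime characteristics. Choose a homomorphism from $\Lambda$ to a field $k$ of
characteristic $p>\max\{10,l,c\}$, and put $d=e(p+3)-1$. Changing coefficients
and pulling back along the map of Lemma~\ref{lem:periodic}, we see that the
reduction $\xi'_k\in K_n(A_k[t^{\pm1}])$ maps to zero in
$K_n(S_d\rtimes\IZ;A_k)$.

On the other hand, $\ch(t)$ has $t$-weight zero by~\eqref{eq:ch_unit}. So $y_0$ and
$y_1\cdot\{t\}$ contribute to $\ch_\lambda(\xi'_k)$ only in weight zero, and
Lemma~\ref{lem:computation} shows $\ch_\lambda(\xi'_k)\ne0$. In both cases we have
$-d<n-ep\le0$. This contradicts Lemma~\ref{lem:criterion}.
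\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:dual}]
The map is additive because $\eps^2=0$. It is injective by
Theorem~\ref{the:square-zero}~\ref{sz:unit}.
\end{proof}

\subsection{Lifting the symbol}

We need a result of
Corti\~nas--Haesemeyer--Walker--Weibel~\cite[Theorem~0.1]{CHWW}. For a
commutative $\IQ$-algebra $R$, let $N\!K_n(R)$ be the kernel of the map
$K_n(R[t])\to K_n(R)$ given by $t\mapsto0$. It is a $\IQ$-vector space. Let
$N\!K_n^{(i)}(R)$ be its eigenspace of weight $i$ for the Adams operations. Then
there is a natural isomorphism
\begin{equation}\label{eq:CHWW}
 N\!K_{e+1}^{(e+1)}(R)\cong
 \ker\bigl(\Omega^e_R\to H^0_{\mathrm{cdh}}(R,\Omega^e)\bigr)
 \otimes_{\IQ}t\IQ[t],
\end{equation}
where differentials are taken over $\IQ$.

\begin{theorem}\label{the:singular}
Let $R$ be a finitely generated commutative $\IQ$-algebra and $\fm$ a maximal ideal
such that $e=\dim_{R/\fm}(\fm/\fm^2)$ exceeds $\dim R_\fm$. Then
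$N_{e+1}(Z(e);R)$ contains an element of infinite order.
\end{theorem}

\begin{proof}
The field $F=R/\fm$ is separable over $\IQ$, so $R/\fm^2\cong A_F$. By
Theorem~\ref{the:square-zero} it suffices to lift $\xi_e$ to
$K_{e+1}(R[t^{\pm1}])$.

Up to sign, $\{1-\eps_1t,t\}$ is the image of the Dennis--Stein symbol
$\langle\eps_1,t\rangle\in K_2(A_F[t])$, which vanishes at $t=0$. Hence $\xi_e$
belongs to the subgroup $N\!K_{e+1}(A_F)$ of $K_{e+1}(A_F[t^{\pm1}])$. As a product
of $e+1$ units it has Adams weight $e+1$. In view of~\eqref{eq:CHWW} it remains to
show that the kernel of $\Omega^e_R\to H^0_{\mathrm{cdh}}(R,\Omega^e)$ maps onto
$\Omega^e_{A_F}$.

Choose $g\in R$ which is congruent to $1$ modulo $\fm^2$ and vanishes on all
irreducible components of $\operatorname{Spec}R$ not containing $\fm$. Then
$g\cdot\Omega^e_R$ maps onto $\Omega^e_{A_F}$. By resolution of singularities,
$\operatorname{Spec}R$ has a cdh-cover by smooth $\IQ$-varieties $Y$, each of which
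resolves an irreducible closed subvariety. If this subvariety lies in a component
containing $\fm$, then $\dim Y<e$ and $\Omega^e_Y=0$. Otherwise $g$ vanishes on $Y$.
So $g\cdot\Omega^e_R$ lies in the kernel.
\end{proof}

\section{On Nil-terms for regular rings}\label{sec:regular}

The next lemma is proved like~\cite[Corollary~C]{Kirstein-Kremer}.

\begin{lemma}\label{lem:devissage}
Let $B$ be a regular ring. Let $M\colon D(B)\to D(B)$ be a colimit preserving
functor which sends finitely generated modules into $D(B)_{\le0}$. Then
$\overline K(D(B),M)=0$.
\end{lemma}

\begin{proof}
The perfect complexes over $B$ carry a bounded $t$-structure whose heart is the
noetherian category of finitely generated modules. For $x,y$ in the heart, the
second summand in~\eqref{eq:hom} has homotopy only in negative degrees. So the
functor $x\mapsto(x,0)$ is fully faithful on the heart. Its image generates the
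compact objects of $\Nil(D(B),M)$. Under these two conditions the d\'evissage
theorem of Burklund--Levy~\cite[Theorem~1.3 and Section~3]{Burklund-Levy} says that
the functor is an equivalence on connective $K$-theory, and that its target again
has a bounded $t$-structure with noetherian heart. The negative $K$-groups of such
categories vanish by~\cite[Theorem~1.2]{AGH}.
\end{proof}

To apply it we embed sheaves into a compactly generated category, as in the theory
of ind-sheaves~\cite{Kashiwara-Schapira}.

\begin{proof}[Proof of Theorem~\ref{the:regular}]
Put $\calc=\Shv(Z;R)$. By Theorem~\ref{the:BHS} we must show
$\overline K(\calc,T_*)=0$ for every homeomorphism $T$ of $Z$.

Let $\calb$ be the category of contravariant functors from the lattice of closed
subsets of $Z$ to $D(R)$ which vanish on $\emptyset$ and satisfy the
Mayer--Vietoris condition for unions of two sets. For $P\in\calb$ put
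\[
 (\Theta P)(A)=\colim_{A'}P(A'),
\]
where $A'$ runs through the closed neighborhoods of $A$. Unions and intersections
of closed neighborhoods of $A_1$ and $A_2$ are cofinal among the neighborhoods of
$A_1\cup A_2$ and $A_1\cap A_2$ respectively. So $\Theta P$ lies in $\calb$. The
restriction map $\Theta\to\id$ exhibits $\Theta$ as a colocalization, and $\Theta$
preserves colimits. By~\cite[Theorem~7.3.4.9]{HTT}, taking sections over closed
sets identifies $\calc$ with the image of $\Theta$. Thus we get a fully faithful,
strongly continuous functor $j\colon\calc\to\calb$ with $jj^R=\Theta$.

Put $M=jT_*j^R$. Lemma~\ref{lem:Nil_exact} gives
$\overline K(\calc,T_*)\simeq\overline K(\calb,M)$. We have
$(MP)(A)=(\Theta P)(T^{-1}A)$, so $M$ preserves the functors with values in
$D(R)_{\le0}$.

For a finite sublattice $L$ containing $\emptyset$ and $Z$, define $\calb_L$ in the
same way as $\calb$. The lattice $L$ is the lattice of open subsets of a finite
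$T_0$-space, and $\calb_L$ is the category of sheaves on this space. Hence
$\calb_L=D(B_L)$ for the incidence algebra $B_L$ over $R$ of a finite poset. This
ring is triangular with diagonal entries $R$ and finitely generated free over $R$,
so it is regular.

The category $\calb$ is the limit of the $\calb_L$ along the restriction functors,
which preserve limits and colimits. So it is compactly generated, and it is the
colimit of the $\calb_L$ along the left adjoints. These are inverse image functors
for maps of finite spaces, and hence $t$-exact. Let $\phi_L\colon\calb_L\to\calb$ be
the structure functor. For a $B_L$-module $y$, each value of $\phi_L(y)$ is a
filtered colimit of derived sections of inverse images of $y$, so it lies in
$D(R)_{\le0}$. Therefore $M_L=\phi_L^RM\phi_L$ sends modules into $D(B_L)_{\le0}$,
and Lemma~\ref{lem:devissage} gives $\overline K(\calb_L,M_L)=0$.

Finally, a map $x\to M_Lx$ is the same as a map $\phi_Lx\to M\phi_Lx$. So
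by~\eqref{eq:hom} the category $\Nil(\calb,M)$ is the filtered colimit of the
categories $\Nil(\calb_L,M_L)$. We conclude $\overline K(\calb,M)=0$
from~\ref{K1}.
\end{proof}

\section{On Nil-terms for actions with the marker property}\label{sec:marker}

We approximate the Nil-category by categories whose objects are described by
finitely many powers of the automorphism. Consider the differential graded algebra
\[
 E_\infty=\IZ\langle\eta_1,\eta_2,\dots\rangle,\qquad
 \partial\eta_w=-\sum_{0<i<w}\eta_i\eta_{w-i},
\]
where $\eta_w$ has degree $-1$ and weight $w$. For $w\ge2$ its part of weight $w$
is, up to a shift, the augmented cochain complex of a simplex with $w-1$ vertices.
So $E_\infty$ is quasi-isomorphic to the square-zero extension
$\IZ\oplus\IZ\eta_1$. Let $E_r$ be the subalgebra generated by
$\eta_1,\dots,\eta_r$.

\begin{proof}[Proof of Theorem~\ref{the:marker}]
Put $\calc=\Shv(Z;R)$ and $\sigma=T_*$. As $T^{-1}$ also has the marker property,
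it suffices by Theorem~\ref{the:BHS} to show $\overline K(\calc,\sigma)=0$.

A weight graded complex $C$ acts on $\calc$ by $\bigoplus_wC_w\otimes\sigma^w$,
compatibly with tensor products. So the $E_r$ define monads on $\calc$, and
\[
 \Nil(\calc,\sigma)=\Mod_{E_\infty}(\calc)=\colim_r\Mod_{E_r}(\calc).
\]
Let $\overline K^{(r)}$ be the cofiber of $K(\calc)\to K(\Mod_{E_r}(\calc))$.
By~\ref{K1} it is enough to prove that
$\overline K^{(r)}\to\overline K(\calc,\sigma)$ is null for every finite $r$.

Fix $r$ and choose $V$ as in the definition of the marker property. By compactness
there is a closed set $A\subseteq V$ such that finitely many translates of $A$
cover $Z$. Put $U=Z\setminus A$. We have the exact sequence
$\calc_U\xrightarrow{j}\calc\to\calc_A$, where $j$ is extension by zero from $U$ and
$\calc_A$ consists of the sheaves supported on $A$. Let $\overline Q^{(r)}$ be the
cofiber of $K(\calc_A)\to K(Q_{E_r})$, and define $\overline Q^{(\infty)}$ likewise.
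Lemma~\ref{lem:monads} gives a commutative square
\[
\begin{array}{ccc}
 \overline K^{(r)}&\longrightarrow&\overline K(\calc,\sigma)\\[1mm]
 \big\downarrow&&\big\downarrow\\[1mm]
 \overline Q^{(r)}&\longrightarrow&\overline Q^{(\infty)}.
\end{array}
\]
We show that $\overline Q^{(r)}$ vanishes and that the right arrow is an
equivalence.

For $x,y\in\calc_A$ and $1\le w\le r$ we have $\hom(\sigma^wx,y)=0$, since the two
sheaves are supported on disjoint closed sets. A module over the free algebra on a
complex $C$ is an object $x$ with a map $C\otimes x\to x$. So, if $C$ is
concentrated in the weights $1,\dots,r$, the forgetful functor identifies the
modules with underlying object in $\calc_A$ with $\calc_A$ itself. The algebra
$E_r$ arises from $\IZ$ by finitely many pushouts along maps from such free
algebras to $\IZ$, and pushouts of algebras give pullbacks of module categories.
Hence $Q_{E_r}\to\calc_A$ is an equivalence, and $\overline Q^{(r)}=0$.

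By Lemma~\ref{lem:monads} the fiber of the right arrow is
$\overline K(\calc_U,M)$ for $M=j^R\sigma j$. Consider the open sets
$U_i=U\cap TU\cap\dots\cap T^iU$. The functor $M$ maps $\calc_{U_i}$ into
$\calc_{U_{i+1}}$. So Lemma~\ref{lem:Nil_exact} gives
$\overline K(\calc_{U_{i+1}},M)\simeq\overline K(\calc_{U_i},M)$ for all $i\ge0$.
By the choice of $A$, the set $U_i$ is empty for large $i$. Hence
$\overline K(\calc_U,M)=0$.
\end{proof}

\section{Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:groups}}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Theorem~\ref{the:regular}, assertion~\ref{main:reg} implies~\ref{main:all}, which
in turn implies~\ref{main:free}. If $R$ is not regular, it has a maximal ideal as in
Theorem~\ref{the:singular}. Then~\ref{main:free} fails for $Z(e)$ in degree $e+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
For a dualizable category $\calc$ with $G$-action, consider the functor
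$G/H\mapsto K(\calc_{hH})$ on the orbit category. Its assembly map for the family of
virtually cyclic subgroups is an equivalence. For compactly generated $\calc$ this
is the hypothesis. The general case follows from~\ref{K2}, because homotopy orbits
preserve exact sequences.

Take $\calc=\Shv(Z;R)$. A non-trivial virtually cyclic subgroup of $G$ is infinite
cyclic. So by the Transitivity Principle~\cite[Theorem~A.10]{Farrell-Jones} it
suffices to prove the bijectivity of~\eqref{eq:assembly} for the infinite cyclic
subgroups of $G$. In the first case this is Theorem~\ref{the:regular}. In the second
case it follows from~\cite[Theorem~6.1]{Gutman} and Theorem~\ref{the:marker}.
\end{proof}

\end{document}
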